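\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Vb}{\overline V}
\newcommand{\Vt}{\widetilde V}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitely many quasi-radial solutions]{Infinitely many quasi-radial nodal solutions\\ for the Lane-Emden problem in the ball\\ with a fixed exponent}
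\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta u=|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
in the unit disc, with the exponent $p>1$ kept fixed. A solution is \emph{quasi-radial} if its nodal set consists of nested closed curves that stay away from $\partial B$. Non-radial solutions of this kind were known for large $p$ and near certain bifurcation exponents. We prove that there are infinitely many of them for every $p$ outside a discrete subset of $(1,+\infty)$, and in particular for $p=3$. More precisely, for every large $m$ there are at least $c\,m^{1/3}$ pairwise non-congruent ones with exactly $m$ nodal regions. The proof uses the order of the symmetry group as a continuous parameter, in place of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\R^2$ be the unit disc and let $p>1$. This paper concerns sign-changing solutions of the Lane-Emden problem
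\begin{equation}\label{problem}
\begin{cases}-\Delta u=|u|^{p-1}u&\text{in }B,\\ u=0&\text{on }\partial B.\end{cases}
\end{equation}
Two infinite families of such solutions are classical, and both exist for every $p$. The radial solutions vanish on concentric circles. The solutions obtained from a sector by odd reflections vanish on diameters. The nodal line of a least energy sign-changing solution also reaches $\partial B$, by a result of Aftalion and Pacella \cite{AP}. One may therefore ask whether a solution with the nodal pattern of a radial one has to be radial. Gladiali and Ianni \cite{GI} formulated this question through the following notion.

\begin{definition}
A solution of \eqref{problem} is \emph{quasi-radial} if its nodal set consists of finitely many disjoint simple closed curves in $B$ which bound nested domains.
\end{definition}

They showed that the answer is negative for some exponents. For $k=3,4,5$ they found quasi-radial solutions with $k$-fold symmetry which bifurcate, at some exponent $p^k$, from the radial solution with two nodal regions. For $k=4,5$ and $p$ large they also proved that the least energy $k$-symmetric nodal solution is non-radial and quasi-radial. These results rely on the work of De Marchis, Ianni and Pacella \cite{DIP1,DIP2} on the limit $p\to+\infty$. Bifurcation from radial solutions with more nodal regions was obtained by Amadori \cite{Am}, and their Morse index for large $p$ was computed in \cite{ADI}. For recent constructions and symmetry results with $p$ large, see \cite{BIP,CLZ,GY}.

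In all these existence results $p$ serves as a parameter. It is either large or close to a bifurcation value whose position is unknown, and the nodal pattern is not controlled far along a branch. To our knowledge, there was no explicit exponent for which a non-radial quasi-radial solution was known, and no exponent for which infinitely many were known. Our main result shows that these solutions are a general feature of \eqref{problem}.

\begin{theorem}\label{main}
There is a set $\cZ\subset(1,+\infty)$, without accumulation points in $(1,+\infty)$ and with $3\notin\cZ$, such that the following holds for every $p\in(1,+\infty)\setminus\cZ$. There exist $c>0$ and $m_0$ such that, for each $m\ge m_0$, there are at least $c\,m^{1/3}$ consecutive integers $k$ for which \eqref{problem} has a solution $u_{m,k}$ with these properties:
\begin{itemize}
\item[$i)$] the symmetry group of $u_{m,k}$ is exactly the dihedral group of order $2k$, so $u_{m,k}$ is not radial;
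\item[$ii)$] the nodal set of $u_{m,k}$ consists of $m-1$ disjoint closed curves, each of them a graph $r=r_j(\theta)$ in polar coordinates, and $\nabla u_{m,k}\ne0$ on these curves and on $\partial B$.
\end{itemize}
\end{theorem}

\begin{corollary}
For every $p\in(1,+\infty)\setminus\cZ$, and in particular for the equation $-\Delta u=u^3$, problem \eqref{problem} has infinitely many pairwise non-congruent solutions that are quasi-radial and not radial.
\end{corollary}

The set $\cZ$ is the zero set of a real analytic function $\sigma(p)$, defined in \eqref{sigma} by means of ordinary differential equations. We have not been able to prove that $\cZ$ is empty, so the theorem falls short of covering every exponent. It also requires $m$ to be large, and it does not address the conjectures of \cite{GI} on least energy solutions.

\medskip

Let us describe the proof. We write a $k$-symmetric function as a function of $r$ and $y=k\theta$. The equation then makes sense for every real $k>0$. The radial solution with $m$ nodal regions loses stability with respect to non-radial perturbations at a value $k_m$ of order $m$, and bifurcation occurs there. This alone gives nothing for \eqref{problem}, where $k$ must be an integer. We have to show that $k$ moves by more than one unit before the nodal curves break.

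For large $m$ the radial solution is, in suitable variables, close to a periodic solution $P$ of the one-dimensional equation (Section \ref{sec:prel}). The number $\sigma(p)$ measures how the frequency of a transversal modulation of $P$ depends on its amplitude (Section \ref{sec:sigma}). It is a Landau coefficient, as in the amplitude equations of pattern formation \cite{NW}. The critical eigenfunction occupies about $m^{1/3}$ nodal regions next to the boundary, and no other degenerate value of $k$ lies within $c\,m^{1/3}$ of $k_m$ (Section \ref{sec:lin}).

The main estimate, in Section \ref{sec:est}, shows that a modulation of size $\eta\,m^{-1/3}$ forces a shift of $k$ of order $\eta^2m^{1/3}$. There are two difficulties. First, the radial part of the linearized operator is almost singular. We avoid inverting it by using an almost conserved quantity and by following the zeros of the angular mean. Second, the expansion is of third order, while the nonlinearity is not even $C^2$ for $p\le2$. This is handled by an integration by parts across the nodal lines. A degree argument in Section \ref{sec:proof} then gives the theorem.

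\section{Preliminary results}\label{sec:prel}

We set
\[
f(t)=|t|^{p-1}t,\qquad F(t)=\frac{|t|^{p+1}}{p+1},\qquad \alpha=\frac2{p-1},\qquad q=\frac4{p+3},
\]
and we fix $0<\gamma<\min\{1,p-1\}$. The letters $c,C$ denote positive constants depending only on $p$. The elliptic estimates that we use can be found in \cite{GT}. Under the classical Emden-Fowler type substitution
\begin{equation}\label{change}
s=r^q/q,\qquad V=r^{q/2}u,
\end{equation}
the equation $-\Delta u=f(u)$ becomes
\begin{equation}\label{eqV0}
V_{ss}+\frac{V_{\theta\theta}}{q^2s^2}+\frac V{4s^2}+f(V)=0 .
\end{equation}
Let $P$ be the solution of
\[
P''+f(P)=0,\qquad P(0)=0,\qquad P'(0)=\sqrt{2F(1)},
\]
and let $T$ be its first positive zero. Then $P(x+T)=-P(x)$ and $P(T-x)=P(x)$.

Let $U$ be a radial solution of $-\Delta U=f(U)$ in $\R^2$ with $U(0)>0$, and let $W(s)$ be its transform under \eqref{change}. All such solutions are rescalings $U_\tau$ of $U$, with transforms $W_\tau(s)=\tau^\alpha W(\tau s)$, $\tau>0$. Put
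\[
H_W=\tfrac12W'^2+F(W)+\frac{W^2}{8s^2}.
\]

\begin{lemma}\label{lem:W}
One can choose $U$ so that $H_W(s)=F(1)+O(s^{-2})$ as $s\to+\infty$. The positive zeros $s_1<s_2<\dots$ of $W$ are simple, and
\begin{equation}\label{Wasym}
s_{j+1}-s_j=T+O(j^{-2}),\qquad W(s_j+\cdot)=(-1)^jP+O(j^{-2})\ \text{ in }C^2_{\rm loc}.
\end{equation}
\end{lemma}

\begin{proof}
Since $H_W'=-W^2/(4s^3)$, the function $W$ is bounded and $H_W=H_\infty+O(s^{-2})$ for some $H_\infty\ge0$. The quantity
\[
r^2\big(\tfrac12U'^2+F(U)\big)=qs\Big(\tfrac12\big(W'-\tfrac W{2s}\big)^2+F(W)\Big)\le 2qs\,H_W
\]
has derivative $2rF(U)\geq0$ with respect to $r$. Hence $H_W\ge c/s$ for $s\ge1$. If $H_\infty$ were zero, integrating $-H_W'\le Cs^{-3}H_W^{2/(p+1)}$ would give $H_W\le Cs^{-2(p+1)/(p-1)}$, a contradiction. So $H_\infty>0$, and after a rescaling $H_\infty=F(1)$.

The equation of $W$ differs from that of $P$ by $O(s^{-2})$. By continuous dependence $W$ has infinitely many zeros, with $|W'(s_j)|=P'(0)+O(s_j^{-2})$, and \eqref{Wasym} follows.
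\end{proof}

From now on $U$ is chosen in this way. The next lemma compensates for the lack of smoothness of $f$. Given a compact interval $I$ and $C_0>0$, let
\[
\cV=\{v\in C^2(I):\ \|v\|_{C^2}\le C_0,\ \ v^2+v'^2\ge1/C_0\}.
\]
For $v\in\cV$ and $\chi\in W^{1,\infty}(I)$ define
\[
D(v)[\chi]=\frac{p(p-1)f(v)\chi}{v^2+v'^2}-f'(v)\Big(\frac{v'\chi}{v^2+v'^2}\Big)'.
\]

\begin{lemma}\label{lem:D}
The following statements hold, with bounds depending on $p$, $C_0$ and $|I|$.
\begin{itemize}
\item[$i)$] The map $v\mapsto f''(v)\in L^1(I)$ is bounded on $\cV$ and continuous with respect to uniform convergence. If the segment from $v$ to $v+w$ lies in $\cV$, then $\|f'(v+w)-f'(v)\|_{L^1}\le C\|w\|_\infty$, and $f'(v+w)-f'(v)=f''(v)w+o(\|w\|_\infty)$ in $L^1$.
\item[$ii)$] $f''(v)\chi=D(v)[\chi]+\Big(\dfrac{f'(v)v'\chi}{v^2+v'^2}\Big)'$.
\item[$iii)$] The map $v\mapsto D(v)\in\mathcal L(W^{1,\infty},L^1)$ is of class $C^1$ in a $C^2$-neighbourhood of $\cV$, and $D$, $D'$ are bounded on $\cV$.
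\end{itemize}
\end{lemma}

\begin{proof}
For $v\in\cV$ the set $\{|v|<t\}$ has measure at most $Ct$. Since $p-2>-1$, the functions $f''(v)$ are bounded in $L^b(I)$ for some $b>1$. Vitali's theorem and the formula $f'(v+w)-f'(v)=w\int_0^1f''(v+tw)\,dt$ give $i)$. For $ii)$, use $f''(v)v^2=p(p-1)f(v)$ and $f''(v)v'=(f'(v))'$. Finally $iii)$ follows from $i)$, because all the factors in $D(v)$ other than $f'(v)$ are $C^1$ maps from $C^2(I)$ to $C(I)$.
\end{proof}

\section{The periodic problem and the set $\cZ$}\label{sec:sigma}

Let $L=-\frac{d^2}{dx^2}-f'(P)$. Its lowest $T$-periodic eigenvalue is negative, and we denote it by $-\kappa^2$. Let $\varphi>0$ be the corresponding eigenfunction with $\varphi(0)=1$. It is even, and
\begin{equation}\label{factor}
\int\big(\chi'^2-f'(P)\chi^2+\kappa^2\chi^2\big)=\int\varphi^2\big((\chi/\varphi)'\big)^2\qquad\text{for }\chi\in H^1(\R).
\end{equation}
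Put
\[
g=f''(P)\varphi^2,\qquad J=\varphi'^2+\big(f'(P)-\kappa^2\big)\varphi^2,\qquad\text{so that}\quad J'=gP'.
\]
Define $w_0$ and $w_2$ by
\begin{align}
&Lw_0=g/4,&&w_0(0)=0,\quad w_0'(0)=\kappa^2/(4P'(0)),\label{w0}\\
&(L+4\kappa^2)w_2=g/4,&&w_2(0)=w_2(T)=0.\label{w2}
\end{align}
Problem \eqref{w2} is uniquely solvable by \eqref{factor}, and odd reflections extend $w_2$ to a bounded solution on $\R$. We will also use that
\begin{equation}\label{liouville}
(L+n^2\kappa^2)h=0,\quad n\ge2,\quad h\in L^\infty(\R)\qquad\Longrightarrow\qquad h=0.
\end{equation}
Indeed $\zeta=h/\varphi$ solves $(\varphi^2\zeta')'=(n^2-1)\kappa^2\varphi^2\zeta$, whose nonzero solutions are unbounded.

Let $\ell=w_0(T)/(TP'(0))$, so that $v_0:=w_0+\ell xP'$ vanishes at $0$ and $T$. We define
\begin{equation}\label{sigma}
\sigma(p)=\int_0^T\Big(\ell J+gv_0+\tfrac12\,gw_2+\tfrac18\big(D'(P)\varphi\big)[\varphi^3]\Big)dx,\qquad \cZ=\{p>1:\sigma(p)=0\}.
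\end{equation}
The last term in the integral is a regularization of $\frac18f'''(P)\varphi^4$.

\begin{proposition}\label{prop:sigma}
The function $\sigma$ is real analytic in $(1,+\infty)$ and $\sigma(3)<0$. In particular $\cZ$ has no accumulation point in $(1,+\infty)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Analyticity.}
The number $T=\sqrt{2(p+1)}\int_0^1(1-t^{p+1})^{-1/2}dt$ is analytic in $p$. Write $P(Tx)=xZ(x)$ for $x\in[0,\frac12]$. Then $Z$ is positive and
\[
Z(x)=TP'(0)-T^2\int_0^x\Big(1-\frac tx\Big)t^pZ(t)^p\,dt .
\]
The linearization of this equation is the identity plus a Volterra operator. By the implicit function theorem, $Z\in C[0,\frac12]$ is analytic in $p$.

Rescale $[0,T]$ to $[0,1]$ and use the symmetry of $P$. We find that $P\in C^2$, $f'(P)\in C^0$ and $f''(P)\in L^1$ depend analytically on $p$. Since $-\kappa^2$ is the first Neumann eigenvalue of $L$ on $(0,T)$, which is simple, the same is true of $\kappa^2$ and of $\varphi\in C^2$. It then holds for $w_0,w_2\in C^1$ and for $\ell$. The last term in \eqref{sigma} is linear in $f(P),f'(P),f''(P)$. Its coefficients are polynomials in $P$, $\varphi$ and their first two derivatives, divided by powers of $P^2+P'^2$. Hence $\sigma$ is analytic.

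\smallskip
{\bf Step 2.} \emph{The case $p=3$.}
Here $P'^2=(1-P^4)/2$, and substitution in the equations gives
\begin{gather*}
\kappa^2=\sqrt3,\qquad\varphi=1+\sqrt3P^2,\qquad g=6P\varphi^2,\\
J=-\sqrt3+3P^2+3\sqrt3P^4+3P^6,\qquad w_0=-\tfrac{\sqrt3}2P\varphi+\sqrt3\,P'\int_0^x\varphi .
\end{gather*}
Thus $v_0=-\frac{\sqrt3}2P\varphi+P'h$, where $h'=\sqrt3\varphi+\ell$ and $h(0)=h(T)=0$. Since $gP'=J'$, an integration by parts yields
\[
\int_0^T(\ell J+gv_0)=-\sqrt3\int_0^TJ\varphi-3\sqrt3\int_0^TP^2\varphi^3 .
\]
By \eqref{factor} we have $L+4\kappa^2\ge3\sqrt3$ on $H^1_0(0,T)$, so
\[
\frac12\int_0^Tgw_2\le\frac1{24\sqrt3}\int_0^Tg^2=\frac{\sqrt3}2\int_0^TP^2\varphi^4.
\]
Apply Lemma \ref{lem:D}-$ii)$ with $v=P+t\varphi$. The boundary terms are $O(t^2)$, so the last term in \eqref{sigma} contributes $\frac34\int_0^T\varphi^4$.

Let $[\,\cdot\,]$ denote the mean over $(0,T)$ and let $M=[P^2]$. Integrating $(P^{n+1}P')'$ gives $[P^{n+4}]=\frac{n+1}{n+3}[P^n]$. Therefore
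\begin{align*}
[J\varphi]&=\tfrac{12\sqrt3}7+\tfrac{36}5M,&[P^2\varphi^3]&=\tfrac{12\sqrt3}7+\tfrac{32}5M,\\
[P^2\varphi^4]&=\tfrac{88\sqrt3}{21}+16M,&[\varphi^4]&=\tfrac{64}7+\tfrac{56\sqrt3}5M.
\end{align*}
Adding the contributions, we obtain $\sigma(3)/T\le-\frac{52}7-10\sqrt3\,M<0$.
\end{proof}

\section{Linearized operator}\label{sec:lin}

For a large integer $m$ we set
\[
S=s_m,\qquad R=(qS)^{1/q},\qquad\ep=1/S,\qquad\delta=\ep^{1/3},\qquad\omega(s)=S^2/s^2.
\]
Then $S/m\to T$, and $U$ is the radial solution with $m$ nodal regions in the disc $B_R$. For real $k>0$ we consider, in polar coordinates $(r,y)$ with $y\in\T=\R/2\pi\mathbb Z$, the problem
\begin{equation}\label{Pk}
-\Delta_ku:=-u_{rr}-\frac{u_r}r-\frac{k^2}{r^2}u_{yy}=f(u)\ \text{ in }B_R,\qquad u=0\ \text{ on }\partial B_R.
\end{equation}
The operator $\Delta_k$ is uniformly elliptic, in divergence form, with bounded coefficients. By a solution we mean a weak solution in $H^1_0(B_R)\cap C(\overline{B_R})$ which is even in $y$. It is classical for $r>0$. If $k$ is an integer, then $R^\alpha u(Rr,k\theta)$ solves \eqref{problem}. In the variables \eqref{change} the equation reads
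\begin{equation}\label{eqV}
V_{ss}+\lambda\omega V_{yy}+\frac V{4s^2}+f(V)=0,\qquad\lambda:=\frac{k^2}{q^2S^2}.
\end{equation}

Let $\mathcal H$ be the space of functions on $(0,S]$ with $\chi(S)=0$ and $\int_0^S(\chi'^2+\omega\chi^2)<+\infty$. Put $P_*=P(\cdot-S)$, $\varphi_*=\varphi(\cdot-S)$ and
\begin{gather*}
\cM(\chi)=\int_0^S\omega\chi^2,\qquad \cE_0(\chi)=\int_0^S\big(\chi'^2-f'(P_*)\chi^2\big)+\kappa^2\cM(\chi),\\
\cE(\chi)=\int_0^S\Big(\chi'^2-f'(W)\chi^2-\frac{\chi^2}{4s^2}\Big)+\kappa^2\cM(\chi).
\end{gather*}
We use the same letters for the associated bilinear forms. On the mode $\cos ny$, $n\ge1$, the quadratic form of $-\Delta_k-f'(U)$ is a positive multiple of
\begin{equation}\label{mode}
\cE-(\kappa^2-n^2\lambda)\cM .
\end{equation}
Let $\Lambda_1\le\Lambda_2$ and $\Lambda_1^0\le\Lambda_2^0$ be the first two min-max values of $\cE/\cM$ and of $\cE_0/\cM$ on $\mathcal H$, and set
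\[
\lambda_m=\kappa^2-\Lambda_1 .
\]
The next lemma uses the factorization method of spectral homogenization, see for instance \cite{AlP}.

\begin{lemma}\label{lem:edge}
As $m\to+\infty$ the following statements hold.
\begin{itemize}
\item[$i)$] $\Lambda_1=\Lambda_1^0+O(\ep)=O(\delta^2)$ and $\Lambda_2-\Lambda_1\ge c\,\delta^2$. Moreover $\Lambda_1^0$ is attained by some $\chi_m\geq0$ with $\delta\cM(\chi_m)=1$.
\item[$ii)$] There is a function $\Phi\in H^1_0(0,+\infty)$, positive in $(0,+\infty)$, with the following property. Suppose that $\delta\cM(\chi)=1$ and $\cE_0(\chi)/\cM(\chi)=\Lambda_1^0+o(\delta^2)$. Then, up to a subsequence and to the sign of $\chi$,
\[
\sup_{0<s\le S}\big|\chi(s)-\varphi_*(s)\Phi(\delta(S-s))\big|\to0,\qquad \delta\int_{\{\delta(S-s)>K\}}\omega\chi^2\le\frac CK\quad\text{for all }K>0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Wasym} we have $s_j=S-(m-j)T+O(1/j)$. So Lemma \ref{lem:D}-$i)$ gives $\|f'(W)-f'(P_*)\|_{L^1(s_j,s_{j+1})}\le C/j$. On that interval $1/j\le C\ep\sqrt\omega$ and $\sup\chi^2\le C\int(\chi^2+|\chi\chi'|)$. On $(0,s_1)$ both potentials are at most $C\ep^2\omega$. Since also $s^{-2}=\ep^2\omega$, we get
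\begin{equation}\label{compare}
|\cE(\chi)-\cE_0(\chi)|\le C\ep\int_0^S(\chi'^2+\omega\chi^2)\le C\ep\big(\cE_0(\chi)+\cM(\chi)\big).
\end{equation}

Write $\chi=\varphi_*\zeta(\xi)$ with $\xi=\delta(S-s)\in(0,\delta^{-2})$, and extend $\zeta$ by zero. By \eqref{factor},
\[
\delta^{-1}\cE_0(\chi)=\int\varphi_*^2\Big(\zeta'^2+\kappa^2\,\frac{\omega-1}{\delta^2}\,\zeta^2\Big)d\xi,\qquad\delta\cM(\chi)=\int\varphi_*^2\,\omega\,\zeta^2\,d\xi .
\]
Here $\omega=(1-\delta^2\xi)^{-2}$. Thus $\delta^{-2}(\omega-1)\ge\xi\omega$, and $\delta^{-2}(\omega-1)\to2\xi$ locally uniformly. If both forms are bounded along a sequence, then $\zeta$ is bounded in $H^1_0(0,+\infty)$ and the tail estimate in $ii)$ holds. Hence a subsequence converges in $L^2$ and uniformly.

The substitution $d\xi'=d\xi/\varphi_*^2$ turns the gradient term into the Dirichlet integral, while the other coefficients converge weakly-$*$ on bounded intervals. By this and the compactness just noted, $\delta^{-2}\Lambda_1^0$ and $\delta^{-2}\Lambda_2^0$ converge to the first two min-max values of
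\[
\frac{\int_0^\infty\big([\varphi^{-2}]^{-1}\zeta'^2+2\kappa^2[\varphi^2]\,\xi\zeta^2\big)\,d\xi}{[\varphi^2]\int_0^\infty\zeta^2\,d\xi},\qquad\zeta\in H^1_0(0,+\infty),
\]
where $[\,\cdot\,]$ is again the mean over $(0,T)$. For the same reasons, almost minimizers converge to minimizers. This Airy problem has a discrete and simple spectrum. We let $\Phi$ be its positive first eigenfunction, with $[\varphi^2]\int\Phi^2=1$. This proves $ii)$, and together with \eqref{compare} it proves the estimates in $i)$. Finally $\Lambda_1^0$ is attained because $\Lambda_1^0<\kappa^2$ and $\chi\mapsto\int f'(P_*)\chi^2$ is weakly continuous on $\mathcal H$.
\end{proof}

\section{A priori estimates near the radial solution}\label{sec:est}

We denote the mean with respect to $y$ by $\av{\,\cdot\,}$, and we write $\overline u=\av u$ and $\widetilde u=u-\overline u$. Let $\mathcal X$ be the space of continuous functions on $\overline{B_R}$ that are even in $y$, with the norm $\|u\|=\sup(1+r)^{q/2}|u|$. For $\eta>0$ we consider
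\[
\cO=\{u\in\mathcal X:\ \|u-U\|<\eta,\ \ \|\widetilde u\|<\eta\delta\}
\]
and the range of parameters
\begin{equation}\label{window}
|\lambda-\lambda_m|\le\eta^3\delta^2 .
\end{equation}
The goal of this section is the following result.

\begin{proposition}\label{prop:main}
Let $p\notin\cZ$. For every small $\eta>0$ there is $m(\eta)$ such that \eqref{Pk} has no solution on $\partial\cO$ when $m\ge m(\eta)$ and \eqref{window} holds.
\end{proposition}

Given a solution, we write $\Vt=A(s)\cos y+Y$, where $Y$ contains the modes $n\ge2$, and we put
\begin{equation}\label{G}
G=f(V)-f(\Vb)-f'(\Vb)\Vt=\Vt^2\int_0^1(1-t)f''(\Vb+t\Vt)\,dt .
\end{equation}
Let $\Pi$ be the projection onto the modes $n\ge2$. Then \eqref{eqV} splits into
\begin{align}
-\Vb''-\tfrac1{4s^2}\Vb-f(\Vb)&=\av G,\label{eq0}\\
-A''+\big(\lambda\omega-\tfrac1{4s^2}-f'(\Vb)\big)A&=2\av{G\cos y},\label{eq1}\\
-Y_{ss}-\lambda\omega Y_{yy}-\big(\tfrac1{4s^2}+f'(\Vb)\big)Y&=\Pi G.\label{eq2}
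\end{align}

\begin{lemma}\label{lem:coercive}
Let $\eta$ be small and $m$ large. Assume \eqref{window}, and let $u\in\overline\cO$ solve \eqref{Pk}. Then every $\psi=\Pi\psi$ of finite energy with $\psi(S,\cdot)=0$ satisfies
\begin{equation}\label{coercive}
\int_0^S\av{\psi_s^2+\lambda\omega\psi_y^2-\big(\tfrac1{4s^2}+f'(\Vb)\big)\psi^2}\ge c\int_0^S\av{\psi_s^2+\omega\psi_y^2}.
\end{equation}
Moreover
\begin{equation}\label{Acontrols}
\int_0^S\big\langle\Vt^2\big\rangle\le C\int_0^SA^2 .
\end{equation}
\end{lemma}

\begin{proof}
The form \eqref{mode} is at least $(n^2\lambda-\lambda_m)\cM$, hence at least $cn^2\cM$ for $n\ge2$. Also $|f'(\Vb)-f'(W)|\le C\eta^\gamma$. This gives \eqref{coercive} without the term $\psi_s^2$ on the right. That term is recovered because the potential is at most $C\omega$. Testing \eqref{eq2} with $Y$, we get $\|Y\|_{L^2}\le C\|G\|_{L^2}\le C(\eta\delta)^\gamma\|\Vt\|_{L^2}$, which implies \eqref{Acontrols}.
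\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that the statement is false. Then there are solutions $u\in\partial\cO$, with \eqref{window}, along a sequence on which $\eta\to0$ and $m$ is so large that $\delta\le\eta^3$. We omit the index of the sequence and put $a=\eta\delta$. Then
\begin{equation}\label{sizes}
a=o(\delta),\qquad\ep=o(a^2),\qquad\lambda-\lambda_m=o(a^2),\qquad\lambda\to\kappa^2 .
\end{equation}

\smallskip
{\bf Step 1.} \emph{The inner region.}
Choose $\tau$ with $U_\tau(0)=u(0)$, so that $\tau\to1$. We claim that there is $\vartheta=\vartheta(p)\in(0,\frac13)$ such that, for $s\le2\vartheta S$,
\begin{equation}\label{inner}
(1+r)^{q/2}\big(|\widetilde u|+|\overline u-U_\tau|\big)\le Ce^{-S},\qquad\text{and}\qquad|\Vb'-W_\tau'|\le Ce^{-S}\ \text{ if }s\ge1.
\end{equation}
We have $r^2f'(u)\le Cs^2$ and $k\ge cS$. So $r^2f'(u)\le k^2/2$ for $s\le\vartheta_0S$, with some $\vartheta_0>0$. In this region the bounded function $h=\av{\widetilde u^2}$ satisfies
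\[
\tfrac12\Delta h\ge\frac{k^2}{r^2}\av{\widetilde u_y^2}-\av{\widetilde u\,(f(u)-f(\overline u))}\ge\frac{k^2}{2r^2}\,h .
\]
Comparison with the solutions $r^{\pm k}$ of the corresponding equation gives $h\le C(s/(\vartheta_0S))^{k/q}$. If $\vartheta$ is small, then $\sqrt h\le Ce^{-3S}$ for $s\le3\vartheta S$. Local elliptic estimates in the variables $(k\log r,y)$ give the same bound for $|\widetilde u|$ when $s\le2\vartheta S$. Thus $\overline u$ solves the radial equation up to an error $O(e^{-3S})$. Gronwall's lemma loses at most a factor $CS^Ce^{C\vartheta S}$, and \eqref{inner} follows for small $\vartheta$.

In particular $W_\tau-W\to0$ uniformly on $(0,2\vartheta S]$. This forces $(\tau-1)S\to0$. Otherwise some zero $s_j\le2\vartheta S$ would have $|\tau-1|s_j$ close to a fixed small positive number, and $W_\tau(s_j)$ would not tend to zero.

\smallskip
{\bf Step 2.} \emph{Local bounds in the outer region.}
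For $s\ge\vartheta S/4$ equation \eqref{eqV} is uniformly elliptic. Hence, for $s\ge\vartheta S/2$, the function $V$ is bounded in $C^{2,\gamma}$ and $V-W\to0$ in $C^2$.

Let $j_0$ be the first index with $s_{j_0}\ge\vartheta S$. Then $\Vb$ has consecutive simple zeros $t_j=s_j+o(1)$, $j_0\le j\le m$, with $t_m=S$. On each $I_j=[t_j,t_{j+1}]$, Lemma \ref{lem:D} applies to the functions $\Vb+t\Vt(\cdot,y)$, $0\le t\le1$, with uniform constants. Put
\[
b_j=\|\Vt\|_{C^{2,\gamma}(I_j\times\T)},\qquad\Sigma=\sum_{j=j_0}^{m-1}b_j^2 .
\]
We have $f(V)-f(\Vb)=d\,\Vt$, with $d$ bounded in $C^\gamma$. So $\Vt$ solves a linear equation, and $b_j$ is controlled by the $L^2$ norm of $\Vt$ on a slightly larger strip. Using also \eqref{Acontrols}, we find
\begin{equation}\label{bj}
b_j\le Ca,\qquad b_{j_0}\le Ce^{-S},\qquad\Sigma\le C\int_0^SA^2 .
\end{equation}

By \eqref{G} and Lemma \ref{lem:D}-$ii)$ with $\chi=\Vt^2$, we can write $G=G_0+\partial_sG_1$ for $s\ge\vartheta S/2$, where $\|G_i\|_{C^\gamma}\le Ca^2$. Fix $s'\in[t_{j_0},S]$ and a small constant $\nu>0$. Let $\varpi$ be the product of $e^{-\nu|s-s'|}$ and a cut-off rising from $0$ to $1$ on $[\vartheta S/2,\vartheta S/2+1]$. Testing \eqref{eq2} with $\varpi^2Y$ and using \eqref{coercive} and \eqref{inner}, we get $\|\varpi Y\|_{H^1}\le Ca^2$. Schauder estimates for equations in divergence form then give
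\begin{equation}\label{Y}
\|Y\|_{C^{1,\gamma}([t_{j_0},S]\times\T)}\le Ca^2 .
\end{equation}

\smallskip
{\bf Step 3.} \emph{The angular mean.}
By \eqref{eqV}, the function
\[
H(s)=\av{\tfrac12V_s^2-\tfrac12\lambda\omega V_y^2+F(V)+\frac{V^2}{8s^2}}\qquad\text{satisfies}\qquad H'=\av{\frac{\lambda\omega}sV_y^2-\frac{V^2}{4s^3}}.
\]
Let $\mu=\ep\Sigma+\ep^2$. Since $b_j\le Ca$, we have $\mu\le Ca^2$. Integrate $H'$ starting from $t_{j_0}$, where \eqref{inner} and Lemma \ref{lem:W} apply. This gives $H=\tau^{2\alpha+2}F(1)+O(\mu)$ on $[t_{j_0},S]$. Consequently
\[
|\Vb'(t_j)|=\tau^{\alpha+1}P'(0)+O(b_j^2+\mu).
\]
Moreover $\|\av G\|_{L^1(I_j)}\le Cb_j^2$ by Lemma \ref{lem:D}-$i)$. Continuous dependence in \eqref{eq0} now shows that $\Vb(t_j+x)=(-1)^j\tau^\alpha P(\tau x)+O(b_j^2+\mu)$ in $C^1$, for $t_j+x\in I_j$. Hence $t_{j+1}-t_j=T/\tau+O(b_j^2+\mu)$.

By Step 1, $t_{j_0}=s_{j_0}/\tau+O(e^{-S})$. Summing over $j$ and using \eqref{Wasym}, we obtain $t_j=s_j/\tau+O(\Sigma+\ep)$. Since $t_m=s_m$, this determines $\tau$, and we conclude that
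\begin{gather}
\tau=1+O(\mu),\qquad H=F(1)+O(\mu),\qquad t_j=s_j+O(\Sigma+\ep),\label{mean1}\\
|t_{j+1}-t_j-T|+\|\Vb-(-1)^jP(\cdot-t_j)\|_{C^1(I_j)}\le C(b_j^2+\mu)\le Ca^2.\label{mean2}
\end{gather}

\smallskip
{\bf Step 4.} \emph{The first mode.}
Let $z_j=S-(m-j)T$ be the zeros of $P_*$, and let $X$ be the piecewise affine map with $X(z_j)=t_j$ for $j_0\le j\le m$. Then $X(s)-s=o(1)$ and $X'=1+O(a^2)$. Multiply $A$ by a cut-off rising from $0$ to $1$ on $I_{j_0}$, compose with $X$, and extend by zero. This defines $\widehat A\in\mathcal H$.

Let $\chi\in\mathcal H$ be Lipschitz on $[z_{j_0},S]$, and write $\|\chi\|_j$ for its norm in $W^{1,\infty}(z_j,z_{j+1})$. Test \eqref{eq1} with $\chi\circ X^{-1}$ on $[t_{j_0},S]$, and apply Lemma \ref{lem:D}-$ii)$ to the right-hand side. The boundary terms vanish at $S$ and are $O(e^{-S}\|\chi\|_{j_0})$ at $t_{j_0}$. We obtain
\begin{equation}\label{weak}
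\cE_0(\widehat A,\chi)-(\kappa^2-\lambda)\cM(\widehat A,\chi)=\sum_{j=j_0}^{m-1}\cR_j(\chi),\qquad\cR_j=\cR_j^1+\cR_j^2+\cR_j^3,
\end{equation}
where
\begin{align*}
\cR_j^1&=\int_{z_j}^{z_{j+1}}\Big\{\Big(1-\frac1{X'}\Big)\widehat A'\chi'+\Big(X'f'(\Vb\circ X)-f'(P_*)-\lambda\omega(X'-1)\Big)\widehat A\chi\Big\}ds,\\
\cR_j^2&=2\int_0^1(1-t)\int_{I_j}\Big\langle D(\Vb+t\Vt)\big[\Vt^2\,(\chi\circ X^{-1})\big]\cos y\Big\rangle\,ds\,dt .
\end{align*}
The term $\cR_j^3=O\big((\ep b_j+e^{-S})\|\chi\|_j\big)$ accounts for $\omega\circ X-\omega$, the potential $1/(4s^2)$, the cut-off and the boundary terms.

By \eqref{mean2} and Lemma \ref{lem:D}-$i)$ we have $|\cR_j^1|\le Ca^2b_j\|\chi\|_j$. In $\cR_j^2$, replacing $D(\Vb+t\Vt)$ by $D(\Vb)$ costs at most $Cb_j^3\|\chi\|_j$, by Lemma \ref{lem:D}-$iii)$. What remains depends on $\Vt$ only through
\begin{equation}\label{cancel}
\big\langle\Vt^2\cos y\big\rangle=A\av{Y\cos2y}+\av{Y^2\cos y},
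\end{equation}
which is $O(a^2b_j)$ in $C^1(I_j)$ by \eqref{Y}. Altogether
\begin{equation}\label{Rbound}
|\cR_j(\chi)|\le C(a^2b_j+e^{-S})\|\chi\|_j .
\end{equation}

Put $\varrho=(\delta\cM(\widehat A))^{1/2}$. By \eqref{bj} and \eqref{inner}, $\Sigma\le C\cM(\widehat A)+Ce^{-S}$. Suppose first that $\varrho\ge\ep^2$. Take $\chi=\widehat A$ in \eqref{weak} and note that $\|\widehat A\|_j\le Cb_j$. By \eqref{Rbound}, \eqref{sizes} and Lemma \ref{lem:edge}-$i)$,
\[
\cE_0(\widehat A)/\cM(\widehat A)=\kappa^2-\lambda+O(a^2)=\Lambda_1^0+o(\delta^2).
\]
So Lemma \ref{lem:edge}-$ii)$ applies to $\widehat A/\varrho$. After replacing $y$ by $y+\pi$ if necessary,
\begin{equation}\label{profile}
\widehat A/\varrho-\varphi_*\,\Phi(\delta(S-\cdot))\to0\quad\text{uniformly}.
\end{equation}
Since $|\widehat A|\le Ca$, this gives $\varrho\le Ca$. The same bound is trivial if $\varrho<\ep^2$. In both cases
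\begin{equation}\label{Sigma}
\Sigma\le Ca^2/\delta=o(\delta),\qquad\mu=o(\ep\delta)=o(a^2).
\end{equation}

Now \eqref{inner}, \eqref{mean1} and \eqref{mean2} give $\|u-U\|\le C\delta<\eta$. As $u\in\partial\cO$, we must have $\|\widetilde u\|=a$. By \eqref{inner} and \eqref{Y} it follows that $\sup|\widehat A|\ge ca$. Since $|\widehat A'|\le Ca$, we get $\cM(\widehat A)\ge ca^2$, and so $\varrho\ge\ep^2$. Therefore \eqref{profile} does hold, and it implies
\begin{equation}\label{rho}
ca\le\varrho\le Ca .
\end{equation}

\smallskip
{\bf Step 5.} \emph{We show that}
\begin{equation}\label{cell}
\varrho^{-3}\cR_j(\chi_m)\to\sigma(p)\,\Phi(\xi)^4\qquad\text{whenever }\delta(S-z_j)\to\xi\in(0,+\infty).
\end{equation}
Write $\Phi=\Phi(\xi)$ and use the variable $x=s-t_j$. We may assume that $\Vb\to P$ in $C^2_{\rm loc}$. The case $\Vb\to-P$ gives the same limit, since $f$ and $D$ are odd. By \eqref{bj}, \eqref{Y} and \eqref{profile},
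\[
\Vt/\varrho\to\Phi\,\varphi\cos y\quad\text{in }C^2_{\rm loc}.
\]
By Lemma \ref{lem:D}-$i)$ it follows that $G/\varrho^2\to\frac14\Phi^2g\,(1+\cos2y)$ in $L^1_{\rm loc}$. Lemma \ref{lem:edge}-$ii)$ and the equation of $\chi_m$ also give $\chi_m(z_j+\cdot)\to\Phi\varphi$ in $C^1_{\rm loc}$.

Evaluate $H$ at $t_j$, where $V=\Vt$ and $F(V)=o(\varrho^2)$. Since $\varphi(0)=1$ and $\varphi'(0)=0$, we deduce from \eqref{mean1} and \eqref{Sigma} that
\[
\tfrac12\Vb'(t_j)^2=F(1)+\tfrac14\kappa^2\Phi^2\varrho^2+o(\varrho^2).
\]
By \eqref{eq0} and \eqref{w0}, $(\Vb-P)/\varrho^2\to\Phi^2w_0$ in $C^1_{\rm loc}$. Locating the next zero of $\Vb$, we find that on $(z_j,z_{j+1})$
\[
(X'-1)/\varrho^2\to\Phi^2\ell,\qquad\big(\Vb\circ X(z_j+\cdot)-P\big)/\varrho^2\to\Phi^2v_0\quad\text{uniformly}.
\]
Lemma \ref{lem:D}-$i)$ then gives
\[
\varrho^{-3}\cR_j^1\to\Phi^4\int_0^T(\ell J+gv_0).
\]

By \eqref{Y}, $Y/\varrho^2$ converges in $C^1_{\rm loc}$, along subsequences, to a bounded function on $\R\times\T$. Passing to the limit in \eqref{eq2} and using \eqref{w2} and \eqref{liouville}, we identify this function as $\Phi^2w_2\cos2y$. In $\cR_j^2$ we expand
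\[
D(\Vb+t\Vt)=D(\Vb)+tD'(\Vb)\Vt+o(\varrho).
\]
We use \eqref{cancel} for the first term, and $2\int_0^1(1-t)t\,dt=\frac13$ and $\av{\cos^4y}=\frac38$ for the second. The result is
\[
\varrho^{-3}\cR_j^2\to\Phi^4\int_0^T\Big(\tfrac12D(P)[\varphi^2w_2]+\tfrac18\big(D'(P)\varphi\big)[\varphi^3]\Big).
\]
Here $\int_0^TD(P)[\varphi^2w_2]=\int_0^Tgw_2$, by Lemma \ref{lem:D}-$ii)$. Finally $\cR_j^3=o(\varrho^3)$ by \eqref{sizes}. In view of \eqref{sigma}, this proves \eqref{cell}.

\smallskip
{\bf Step 6.} \emph{Conclusion.}
Take $\chi=\chi_m$ in \eqref{weak} and multiply by $\delta/\varrho^3$. By Lemma \ref{lem:edge}-$ii)$ we have $\delta\cM(\widehat A/\varrho,\chi_m)\to1$. So the left-hand side equals
\[
\frac{\lambda-\lambda_m+O(\ep)}{\varrho^2}\,(1+o(1)),
\]
which tends to $0$ by \eqref{sizes} and \eqref{rho}.

On the right-hand side, the equation of $\chi_m$ gives $\|\chi_m\|_j\le C\|\chi_m\|_{L^2(z_j,z_{j+1})}$. By \eqref{Rbound}, \eqref{Sigma}, the Cauchy-Schwarz inequality and the tail estimate in Lemma \ref{lem:edge}, the indices with $\delta(S-z_j)>K\geq1$ contribute at most $CK^{-1/2}+o(1)$. For the other indices $\varrho^{-3}\cR_j(\chi_m)$ is bounded, so \eqref{cell} and dominated convergence apply. Letting $K\to+\infty$, we arrive at
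\[
0=\frac{\sigma(p)}T\int_0^\infty\Phi^4\,d\xi ,
\]
which contradicts $p\notin\cZ$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

The properties of $\cZ$ were proved in Proposition \ref{prop:sigma}. Let $p\notin\cZ$. We fix a small $\eta>0$ and then take $m$ large.

\smallskip
{\bf Step 1.} \emph{Existence.}
The solutions of \eqref{Pk} are the fixed points in $\mathcal X$ of $\mathcal T_\lambda(u)=(-\Delta_k)^{-1}f(u)$. By the global H\"older estimates for equations in divergence form, this map is compact and jointly continuous in $(\lambda,u)$. By Proposition \ref{prop:main}, the Leray-Schauder degree $\deg(I-\mathcal T_\lambda,\cO,0)$ is constant in the range \eqref{window}.

We now compute the index of the fixed point $U$ for $\lambda\ne\lambda_m$. The radial part of the linearized operator does not depend on $\lambda$. It is non-degenerate, because the regular radial solution $rU'+\alpha U$ of the linearized equation does not vanish at $r=R$. By Lemma \ref{lem:edge}-$i)$, the form \eqref{mode} is positive definite for $n\ge2$. For $n=1$ it is positive definite if $\lambda>\lambda_m$. If $\lambda<\lambda_m$, then $\Lambda_1<\kappa^2-\lambda<\Lambda_2$, so it is non-degenerate with one negative direction.

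The Leray-Schauder index of a non-degenerate solution is $-1$ raised to its Morse index (see \cite{AM}). Hence the index of $U$ has opposite signs on the two sides of $\lambda_m$. On at least one side it differs from the degree. For \emph{every} $\lambda$ on that side of the range \eqref{window} there is therefore a solution $u\in\cO$ with $u\ne U$.

The corresponding values $k=qS\sqrt\lambda$ fill an interval of length at least $c\,\eta^3S\delta^2\ge c\,\eta^3m^{1/3}$. For each integer $k$ in this interval we set
\[
u_{m,k}(r,\theta)=R^\alpha u(Rr,k\theta).
\]

\smallskip
{\bf Step 2.} \emph{The nodal set.}
The function $u(r,k\theta)$ solves $-\Delta u=f(u)$ in $B_R$ and is bounded by $C(1+r)^{-q/2}$. Elliptic estimates at the scale $(1+r)^{1-q}$ give $|V_{ss}|\le C$ for $s_1/2\le s\le S$. Since $|V-W|\le C\eta$, interpolation yields $|V_s-W'|\le C\sqrt\eta$ in this region. For $s\le s_1/2$ we have $u>0$.

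By Lemma \ref{lem:W}, if $\eta$ is small, then $V(\cdot,y)$ has exactly one zero near each of $s_1,\dots,s_m$ and no other zero in $(0,S]$. All these zeros are simple, and the last one is $S$. The implicit function theorem gives $ii)$.

\smallskip
{\bf Step 3.} \emph{The symmetry group.}
The only radial solution in $B_R$ with $m$ nodal regions and positive value at the origin is $U$. Hence $\Vt\not\equiv0$, and $A\not\equiv0$ by \eqref{Acontrols}. Thus the mode $\cos k\theta$ occurs in $u_{m,k}$, and the only rotations that preserve $u_{m,k}$ are those by multiples of $2\pi/k$. Since $u_{m,k}$ is even in $\theta$, this proves $i)$. \qed

\end{document}
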